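\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{The Rabinowitz Floer homology of an arbitrary quadric}
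\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the filtered Rabinowitz Floer homology of the level set $\Sigma=\{Q=1\}$ of an arbitrary quadratic form $Q$ on $T^*\R^n$. If the linear flow has a zero eigenvalue or an imaginary Jordan block, the action functional is first regularised. The generators correspond to the local extrema of the index of the linear flow as a function of time. Unlike for tentacular hyperboloids, the homology can have infinite rank. As an application, if $\Sigma$ carries a closed characteristic, then so does every hypersurface of restricted contact type obtained from it by a compactly supported diffeomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Cieliebak and Frauenfelder \cite{CF} assigned to a compact hypersurface of restricted contact type the Floer homology of a Lagrange multiplier functional. Its critical points are the closed characteristics and the points of the hypersurface. Pasquotto, Vandervorst and Wi\'sniewska \cite{PW,PVW} extended the construction to the non-compact level sets of strongly tentacular Hamiltonians, and Fauck, Merry and Wi\'sniewska \cite{FMW} computed it for tentacular hyperboloids. Related work on non-compact energy levels includes the symplectic homology of certain hyperboloids \cite{CEP}, closed characteristics on mechanical hypersurfaces \cite{BPV,SZ}, and a Lagrangian version of the theory for rotating systems \cite{Wi}.

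The computation in \cite{FMW} concerns sums of a positive definite and a hyperbolic quadratic form. This leaves out a non-empty open set of forms, for which the homology had not been defined. In this article we treat all quadratic forms.

Let $A$ be a symmetric matrix with at least one positive eigenvalue, and put
\begin{equation}\label{H}
Q(x)=\tfrac12x^TAx,\qquad H=Q-1,\qquad \Sigma=\{H=0\},\qquad W=\{H\le0\}.
\end{equation}
Let $\J$ be the standard complex structure, and let $L_\eta=-\J\partial_t-\eta A$ act on loops $S^1=\R/\Z\to\R^{2n}$. Let $V_N$ be the space of trigonometric polynomials of degree at most $N$. The \emph{index function} of $A$ is
\[
\iota(\eta)=\ind(L_\eta|_{V_N})-\tfrac12\dim V_N\qquad(N\text{ large}),
\]
where $\ind$ counts negative eigenvalues. This is the lower semicontinuous Conley--Zehnder index of the path $e^{t\eta\J A}$, $0\le t\le1$. It is locally constant off the discrete set
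\[
\cC=\{0\}\cup\{\eta : \eta\mu\in2\pi\Z\text{ for some eigenvalue }i\mu\neq0\text{ of }\J A,\ \mu\in\R\}.
\]
A \emph{step} is a maximal interval, possibly a point, on which $\iota$ is constant. A step is a \emph{peak} if it has the form $(c,c')$ with $-\infty<c<c'\le\infty$. It is a \emph{valley} if it is closed and bounded above. Thus peaks are local maxima of $\iota$ and valleys are local minima.

We call $A$ \emph{split} if it is non-degenerate and all Jordan blocks of $\J A$ with imaginary eigenvalue have size one. Split matrices contain an open dense set. In suitable linear symplectic coordinates they satisfy
\begin{equation}\label{split}
Q=\sum_{j=1}^k\frac{\mu_j}{2}(q_j^2+p_j^2)+Q_1,\qquad
\iota(0)=-n,\qquad
\iota(\eta)=\sum_{j=1}^k\Big(2\Big\lceil\frac{\eta\mu_j}{2\pi}\Big\rceil-1\Big)\quad(\eta\ne0),
\end{equation}
where the $\mu_j\neq0$ have arbitrary signs and $Q_1$ is hyperbolic.

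We use two constructions. The groups $RFH$ are defined by counting Floer trajectories with cascades, as in \cite{FMW}. The groups $RH$ are the homology of the sublevel sets of a finite-dimensional reduction of the Rabinowitz action functional $\cA^H$; see Section \ref{sec:pre}. In both cases a superscript denotes an action window, and the total homology is the limit $\varinjlim_b\varprojlim_a$ over the windows $[a,b)$. Coefficients are in $\Z_2$.

\begin{theorem}\label{thm:main}
Let $H$ be any Hamiltonian of the form \eqref{H}.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For all $a<b$, compatibly with changes of the window,
\[
RH_d^{[a,b)}(H)\cong\bigoplus_{\text{steps }P}H_c^{\,\iota(P)+1-d}\big(P\cap[a,b)\big).
\]
Hence $RH_*(H)$ has one generator of degree $\iota(P)$ for each peak $P$ and one of degree $\iota(P)+1$ for each valley $P$, with infinite sums allowed towards $\eta=-\infty$.
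\item If $A$ is split, then $RFH^{[a,b)}_*(H)$ is well defined for all $a,b\notin\cC$, and it is isomorphic to $RH^{[a,b)}_*(H)$. Moreover $RFH_*(H)\cong RH_*(H)$.
\item For arbitrary $A$ and $a,b\notin\cC$, the Floer homology of $\cA^H+\frac\eps2\|v\|^2_{L^2}$ in the window $[a,b)$ is well defined and isomorphic to $RH^{[a,b)}_*(H)$ for almost every sufficiently small $\eps>0$.
\end{enumerate}
\end{theorem}

Suppose that all $\mu_j$ in \eqref{split} are positive and $1\le k\le n-1$. Then the only valley is $\{0\}$ and the only peak is $(-2\pi/\max\mu_j,0)$. They give generators in degrees $1-n$ and $-k$, which recovers \cite[Thm.~1.1]{FMW}. If the $\mu_j$ take both signs, then $\iota$ has infinitely many peaks and $RFH_*(H)$ has infinite rank. For example, if $n=2$ and $\mu_1=-\mu_2$, it has infinite rank in degrees $0$ and $-1$ and vanishes in all other degrees.

A \emph{compact perturbation} of $H$ is a function $H'=H+h$ with $h\in C_c^\infty(\R^{2n})$. We write $\Sigma'=\{H'=0\}$ and $W'=\{H'\le0\}$. We say that $\Sigma'$ has \emph{contact type} if $dH'(Y)>0$ along $\Sigma'$ for some Liouville vector field $Y$ on $\R^{2n}$. This is the restricted contact condition of \cite{PVW,FMW}, without their growth assumption on $Y$. An \emph{elliptic plane} is a $\J A$-invariant symplectic plane on which $Q$ is definite.

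\begin{theorem}\label{thm:inv}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $A$ has an elliptic plane, then $RH_*(H')\cong RH_*(H)$ for every compact perturbation $H'$. The filtered groups are interleaved, with a shift that depends only on $A$ and $\supp h$.
\item For every $A$, the group $RH_*(H+h_s)$ is constant along smooth families with supports in a fixed compact set and zero levels of contact type.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:WC}
Suppose that $\Sigma$ carries a closed characteristic, and let $H'$ be a compact perturbation with $\Sigma'$ of contact type. Then $\Sigma'$ carries a closed characteristic in each of the following cases:
\begin{enumerate}[label=\emph{(\roman*)}]
\item the Euler characteristics $\chi(W',\Sigma')$ and $\chi(W,\Sigma)$ agree;
\item $A$ is split and $H_*(W',\Sigma')\ne0$;
\item $A$ is split and the $\mu_j$ take both signs.
\end{enumerate}
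\end{theorem}

\begin{cor}\label{cor:WC}
Suppose that $\Sigma$ carries a closed characteristic, and let $\varphi$ be a compactly supported diffeomorphism of $\R^{2n}$. If $\varphi(\Sigma)$ has contact type, then it carries a closed characteristic. In any case $\varphi(\{Q=r\})$ carries one for a dense set of $r>0$.
\end{cor}

The hypothesis on $\Sigma$ is necessary, as $\varphi=\mathrm{id}$ shows. The corresponding result \cite[Cor.~1.2]{FMW} requires a tentacular hyperboloid and a path of strongly tentacular hypersurfaces from $\Sigma$ to $\Sigma'$.

\begin{remark}
A form \eqref{split} with some $\mu_j<0$ is never tentacular. Axiom (h1) of \cite{PVW} asks for a Liouville field $Z$ with $dH(Z)\ge c|x|^2-c'$. But the mean of $dH(Z)$ over a closed orbit equals the value of $Q$ on it, and this tends to $-\infty$ in the $j$-th plane.
\end{remark}

\begin{remark}
Theorem \ref{thm:main}(ii) does not extend to all $A$. For $Q=\frac12|p|^2+p_1q_2-p_2q_1$ on $T^*\R^2$, the function $q\cdot p$ increases strictly along the flow on $\Sigma$, so there are no closed characteristics. On the other hand $\iota=-2$ at $0,-2\pi,-4\pi,\dots$ and $\iota=0$ elsewhere. The additional generators of $RH_*(H)$ come from critical points at infinity, which the regularisation in (iii) turns into actual critical points.
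\end{remark}

\begin{remark}
Some topological assumption is needed in Theorem \ref{thm:WC}(ii). Let $Q=\frac12(|z|^2+|p|^2-|q|^2)$ with $z\in\R^{2k}$, $(q,p)\in T^*\R^{n-k}$ and $1\le k<n$. Choose a smooth even function $U$ with $U(0)>0$, $U'(r)<0$ for $r>0$, and $U(r)=-\frac12r^2-1$ for $r\ge1$. The hypersurface $\frac12(|z|^2+|p|^2)+U(|q|)=0$ agrees with $\Sigma$ outside a compact set, and it is transverse to the Liouville field $\frac12z\partial_z+2p\partial_p-q\partial_q$. It has no closed characteristic, because $q\cdot p$ increases strictly along its flow.
\end{remark}

\textsc{Outlook:} We identify $RH$ with Floer homology only for quadratic Hamiltonians, and we make no claim about the Floer complex of a general perturbation. Theorems \ref{thm:inv} and \ref{thm:WC} use no Floer theory. We do not know whether ``dense'' in Corollary \ref{cor:WC} can be replaced by ``of full measure''.

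\medskip
\textsc{Sketch of the proofs:} For quadratic $H$ we have $\cA^H(v,\eta)=\frac12\jap{L_\eta v,v}+\eta$. The sublevel sets are therefore governed by a pencil of quadratic forms. That the topology of such a pencil can be read off from its index function is an idea of Agrachev \cite{Ag}; see also \cite{AL}. This gives Theorem \ref{thm:main}(i).

In Floer theory there are two obstacles. Resonances between frequencies of opposite sign make the critical manifolds non-compact, and near-resonances prevent the usual bound on $\eta$. We bound $\eta$ by the energy needed to cross the gaps between the points of $\cC$, and then bound the length of all trajectories by a gradient inequality. For the standard complex structure the trajectories then lie in $V_N\times\R$.

Theorem \ref{thm:inv}(i) adapts the displacement argument of \cite{CF}. Although $\Sigma$ need not be displaceable, the perturbation lies in an invariant cylinder of finite displacement energy. Theorem \ref{thm:WC} follows from this and a count with the Morse relations, in the spirit of \cite{Vi}, which separates closed characteristics from critical points at infinity.

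\section{Preliminaries}\label{sec:pre}

\textbf{Conventions:} We use $\omega=dp\wedge dq$, $\lambda=\frac12(p\,dq-q\,dp)$ and $X_H=\J\nabla H$, as in \cite{FMW}. Norms and gradients on loops refer to $L^2$. We write $\jap v=(1+\|v\|^2)^{1/2}$ and $Q(v)=\int_0^1Q(v(t))\,dt$. We often use the following fact: an open subset of $X\times\R^m$ with convex fibres is weakly homotopy equivalent to its projection to $X$.

\medskip
\textbf{Action functionals:} Let $K(\eta,t,x)$ be smooth, with $D^2_xK$ bounded for bounded $\eta$, and put
\[
\cA_K(v,\eta)=\int_{S^1}v^*\lambda-\int_0^1K(\eta,t,v(t))\,dt .
\]
The Rabinowitz action functional of $H'$ is $\cA^{H'}=\cA_{\eta H'}$.

\medskip
\textbf{Reduction to finite dimensions:} We recall the reduction of Amann and Zehnder \cite{AZ}. Fix $T$, and take $N$ with $2\pi(N+1)>\sup_{|\eta|\le T}\|D_x^2K\|$. Split $V_N^\perp=V^+\oplus V^-$ according to the sign of $-\J\partial_t$. For $|\eta|\le T$ the functional is uniformly convex along $V^+$ and uniformly concave along $V^-$. For each $u\in V_N$ it therefore has a unique saddle point $v=u+w(u,\eta)$ on $u+V_N^\perp$. The function
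\[
F(u,\eta)=\cA_K(v,\eta)=\min_{w^+}\max_{w^-}\cA_K(u+w^++w^-,\eta)
\]
is smooth, and
\begin{equation}\label{red}
\nabla_uF=-\J\dot v-\nabla K(\eta,t,v),\qquad \|v\|_{C^0}\le C\jap u .
\end{equation}
The derivative of $F$ in $\eta$, or in any other parameter, is that of $\cA_K$ at $v$. For $K=\eta H'$, if one of the loops $u$ and $v$ avoids $\supp h$, then $w=0$ and $F=\cA^H$ at $(u,\eta)$.

\medskip
\textbf{The groups $RH$:} For an open interval $I$, let $F^{<c}$ be the strict sublevel set in $V_N\times(I\cap(-T,T))$. Define
\[
RH^{[a,b)}_*(K;I)=\varinjlim_{T,N}H_{*+n(2N+1)}(F^{<b},F^{<a}).
\]
We write $H'$ for $K=\eta H'$, and we omit $I$ if $I=\R$.

The maps which increase $T$ are inclusions. Those which increase $N$ are the following isomorphisms. The function $F_{N+1}$ has new variables $y^\pm\in\R^{2n}$. It is uniformly convex in $y^+$ and uniformly concave in $y^-$, with saddle value $F_N$. Put $\hat F=\max_{y^-}F_{N+1}$. The projection $\hat F^{<c}\to F_N^{<c}$ has convex fibres. Multiplication by a large disc in $y^-$ is the Thom isomorphism
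\[
H_*(\hat F^{<b},\hat F^{<a})\to H_{*+2n}(F_{N+1}^{<b},F_{N+1}^{<a}).
\]
Both operations commute with inclusions of sublevel sets.

Consequently there are exact sequences for triples of levels, Mayer--Vietoris sequences in $I$, and natural maps $RH^{[a,b)}(K;I)\to RH^{[a,b)}(K';I)$ for $K\le K'$. For a family $K_s$, $s\in[0,1]$, we define $RH^{[a,b)}(K_\bullet;I)$ in the same way, using sublevel sets in $[0,1]\times V_N\times I$.

\medskip
\textbf{Cerami sequences:} Fix $H'=H+h$. A \emph{fibrewise Cerami sequence} is a sequence $(v_j,\eta_j)$ with $\eta_j\to\eta$ and $\jap{v_j}\|\nabla_v\cA^{H'}\|\to0$. A \emph{limit} is an accumulation point $(\eta,c,\theta)\in\R^2\times[-\infty,\infty]$ of $(\eta_j,\cA^{H'},\partial_\eta\cA^{H'})$ along such a sequence. The set of all limits is closed.

\begin{lem}\label{lem:seq}
Every fibrewise Cerami sequence has a subsequence of one of two types.
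\begin{enumerate}[label=\emph{(\alph*)}]
\item The $v_j$ converge to a $1$-periodic orbit $v$ of $\eta X_{H'}$. Then $c=\cA^{H'}(v,\eta)$ and $\theta=-H'(v)$.
\item $\|v_j\|\to\infty$, the $v_j$ avoid $\supp h$, and $v_j/\|v_j\|$ converges uniformly to some $v_0\in\ker L_\eta$. Then $c=\eta$, and $Q(v_0)=0$ if $\theta$ is finite.
\end{enumerate}
The same holds if $h$ varies in a compact smooth family with supports in a fixed compact set.
\end{lem}

\begin{proof}
Since $\nabla_v\cA^{H'}=L_\eta v-\eta\nabla h(v)$, the sequence $L_{\eta_j}v_j$ is bounded. If $\|v_j\|$ is bounded, then $v_j$ is bounded in $H^1$, and we obtain (a). Otherwise a subsequence of $v_j/\|v_j\|$ converges in $H^1$ to a non-zero $v_0\in\ker L_\eta$. As a solution of a linear ODE, $v_0$ has no zeros, so $v_j$ eventually avoids $\supp h$. Then $\cA^{H'}-\eta_j=\frac12\jap{\nabla_v\cA^{H'},v_j}\to0$ and $\partial_\eta\cA^{H'}=1-Q(v_j)$.
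\end{proof}

\textbf{A descending vector field:} Put $g=\jap u\|\nabla_uF\|$. For $\sigma,\delta>0$ and a smooth function $\beta\colon\R\to[0,1]$, define
\begin{equation}\label{zeta}
\zeta=-\frac{\jap u^2\,\nabla_uF}{\max(\sigma,g)^2}-\frac{\beta(\eta)\,\partial_\eta F}{\max(\delta,|\partial_\eta F|)^2}\,\partial_\eta .
\end{equation}
Then $\zeta F\le0$, $\|\zeta u\|\le\jap u/\sigma$ and $|\zeta\eta|\le1/\delta$. Moreover $\zeta F\le-1$ wherever $g\ge\sigma$, and also wherever $\beta=1$ and $|\partial_\eta F|\ge\delta$. Letting $\sigma\to0$ and arguing by contradiction gives the following.

\begin{lem}\label{lem:zeta}
Let $\mathcal R\subset\R^2$ be closed. Suppose that every limit with $(\eta,c)\in\mathcal R$ has $|\theta|>\delta$, and that $\beta=1$ near its $\eta$. Then for given $T$ and $N$ and all small $\sigma$, we have $\zeta F\le-1$ wherever $(\eta,F)\in\mathcal R$ and $|\eta|\le T$.\qed
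\end{lem}

\section{Invariance}

\subsection{Arbitrary compact perturbations}

\begin{lem}\label{lem:hom}
Let $K_s$ be a smooth family. Suppose that for all $T$ and large $N$ there is $C$ with $|\partial_sF|\le Cg$ for $|\eta|\le T$. Then the inclusions of the slices $s=0,1$ induce isomorphisms $RH^{[a,b)}(K_s;I)\to RH^{[a,b)}(K_\bullet;I)$.
\end{lem}

\begin{proof}
For $r>0$ consider the vector field
\[
\xi=-\partial_s+\frac{\partial_sF\,\jap u^2\,\nabla_uF}{g^2+r^2}.
\]
It preserves $\eta$ and satisfies $\|\xi u\|\le C\jap u$ and $|\xi F|\le Cgr^2/(g^2+r^2)\le Cr$. Given a compact subset of $F^{<c}$, choose $r$ small and let each point flow for time $s$. This deforms the subset within $F^{<c}$ into the slice $s=0$, and it fixes that slice. So the inclusion of the slice into $F^{<c}$ is a homology isomorphism. The slice $s=1$ is treated in the same way.
\end{proof}

\begin{prop}\label{prop:inter}
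Suppose that $A$ has an elliptic plane. There is $e>0$, depending only on $A$ and $\supp h$, such that for all $I,a,b$ there are natural maps
\[
RH^{[a,b)}(H;I)\to RH^{[a+e,b+e)}(H';I),\qquad RH^{[a,b)}(H';I)\to RH^{[a+e,b+e)}(H;I).
\]
Their two compositions are the maps which shift the window by $2e$.
\end{prop}

\begin{proof}
Choose $\rho\ge0$ with support in $(0,\frac12)$ and $\int\rho=1$. First consider the family $K_s=\eta(1-s+s\rho(t))H'$. By \eqref{red}, $\frac d{dt}H'(v)=\nabla H'(v)\cdot\J\nabla_uF$, so the oscillation of $H'(v(t))$ is at most $Cg$. Since $\rho-1$ has mean zero,
\[
|\partial_sF|=\Big|\eta\int_0^1(\rho-1)H'(v)\,dt\Big|\le C'g .
\]
By Lemma \ref{lem:hom} we may replace $\eta H'$ by $\eta\rho H'$, and likewise $\eta H$ by $\eta\rho H$.

Let $z$ be the projection onto the elliptic plane $\Pi$ along its symplectic complement. Choose a disc $D=\{|Q|\le R\}\subset\Pi$ whose interior contains $z(\supp h)$. The cylinder $Z=z^{-1}(D)$ is invariant under the flow of $H+sh$ for every $s$. Choose a Hamiltonian $G_t\ge0$ on $\Pi$, compactly supported in $(\frac12,1)\times\Pi$, whose time-one map displaces $D$. Put $e=\max G$ and
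\[
K^s=\eta\rho(t)(H+sh)+G_t\circ z .
\]
Suppose that $\partial_sF\neq0$ at some point. Then $v(t_0)\in\supp h$ for some $t_0\in(0,\frac12)$. The trajectory $\gamma$ of $K^s$ with $\gamma(t_0)=v(t_0)$ has $\gamma(0),\gamma(\frac12)\in Z$. Hence $\gamma(1)$ lies at a fixed positive distance from $Z$. By \eqref{red} and Gronwall's inequality, $|v-\gamma|\le C\|\nabla_uF\|$ on $[0,1]$. Since $v(0)=v(1)$, this bounds $\|\nabla_uF\|$ from below. As $|\partial_sF|\le T\max|h|$, Lemma \ref{lem:hom} applies and gives $RH(K^0;I)\cong RH(K^1;I)$ in every window.

Finally $\eta\rho H\le K^0\le\eta\rho H+e$ and $\eta\rho H'\le K^1\le\eta\rho H'+e$. Composing the resulting natural maps with the isomorphisms above gives the claim.
\end{proof}

Passing to the limit over the windows proves Theorem \ref{thm:inv}(i).

\subsection{Families of contact type}

\begin{definition}
A compact perturbation $H'$ is \emph{tame} if $0$ is a regular value and there are $\delta\in(0,1)$ and $T_0>0$ with the following property. Every $1$-periodic orbit $v$ of $\eta X_{H'}$ with $|\eta|\ge T_0$ and $|H'(v)|\le\delta$ satisfies $|\cA^{H'}(v,\eta)|\ge\delta|\eta|$.
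\end{definition}

The next proof uses the link between contact type and invariant measures, which goes back to Sullivan and McDuff; see \cite{Mc}.

\begin{lem}\label{lem:tame}
If $\Sigma'$ has contact type, then $H'$ is tame. The constants are uniform in a family as in Theorem \ref{thm:inv}\emph{(ii)}, parametrised by $[0,1]$.
\end{lem}

\begin{proof}
Put $X=X_{H'}$ and $\phi=\lambda(X)-H'$. Then $\phi=1$ outside $\supp h$, and a periodic orbit has action $\eta\int_0^1\phi(v)\,dt$. Suppose that the claim fails. Then there are orbits $v_j$ with $H'(v_j)\to0$ and $\int\phi(v_j)\,dt\to0$. In a family we also arrange that the parameters converge, and let $H'$ be the limiting Hamiltonian.

A subsequence of the measures $(v_j)_*dt$ converges vaguely to an $X$-invariant measure $m$ on $\Sigma'$ of mass at most $1$. It satisfies $1+\int(\phi-1)\,dm=0$. Thus $m\ne0$ and $\int\phi\,dm\le0$.

Write $\omega(Y,\cdot)=\lambda+d\Phi$. On $\Sigma'$ we have $\psi:=dH'(Y)=\phi+X\Phi>0$. The function $\Phi_R=R\tanh(\Phi/R)$ is bounded, and
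\[
X\Phi_R=b_R(\psi-\phi),\qquad b_R=\cosh^{-2}(\Phi/R),
\]
is bounded below on $\Sigma'$. Integrate over the time-one flow. Invariance of $m$ and Tonelli's theorem give $\int X\Phi_R\,dm=0$. Letting $R\to\infty$, we obtain $0<\int\psi\,dm=\int\phi\,dm\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}\emph{(ii)}]
By Lemmas \ref{lem:seq} and \ref{lem:tame}, Lemma \ref{lem:zeta} applies, uniformly in $s$, with $\beta=1$ and $\mathcal R=\{|\eta|\ge T_0,\ |c|\le\delta|\eta|/2\}$. Take $C\ge\max|\partial_sh_s|$ and put $\xi=\pm\partial_s+C(1+|\eta|)\zeta$.

Over $\mathcal R$ we have $\xi F\le0$. Elsewhere $\xi F\le C|\eta|\le C'(1+|F|)$. The bound $|\xi\eta|\le C(1+|\eta|)/\delta$ does not depend on $N$ or $\sigma$. So trajectories starting in $|\eta|\le T$ remain in a fixed interval $|\eta|<T'$ up to time one, and we choose $N$ and $\sigma$ for $T'$.

Let $\gamma$ be the time-one map of the equation $\dot c=C'(1+|c|)$. The flow of $\xi$ pushes chains in $F^{<c}$ into either end slice, within $F^{<\gamma(c)}$, and it fixes chains which already lie in that slice. Hence the kernel and cokernel of the map induced by the inclusion of a slice are annihilated when $[a,b)$ is shifted to $[\gamma(a),\gamma(b))$. Such a map has a natural inverse up to the double shift, so it induces an isomorphism on total homology.
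\end{proof}

\section{Quadrics}

\subsection{The index function}

The kernel of $L_\eta$ consists of the $1$-periodic orbits of $\eta X_Q$. The operator $L_\eta$ preserves each space $V_k\ominus V_{k-1}$. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, its eigenvalues $\nu_j(\eta)$ and an orthonormal eigenbasis $e_j(\eta)$ can be chosen analytic in $\eta$. Differentiating the eigenvalue equation gives
\begin{equation}\label{cross}
\jap{Ae_j,e_l}=-\nu_j'\,\delta_{jl}\qquad\text{whenever }\nu_j=\nu_l .
\end{equation}
We record three consequences.
\begin{enumerate}[label=(I\arabic*)]
\item The jumps of $\iota$ have size at most $2n$, and they lie in $\cC$, which is a finite union of lattices or the point $0$.
\item The parity of $\iota$ is constant on $(0,\infty)$. Indeed, for $k\ge1$ the time shift by $\frac1{4k}$ is a complex structure on $V_k\ominus V_{k-1}$ which commutes with $L_\eta$.
\item If $Q$ is non-degenerate of signature $(m_+,m_-)$ on $\ker L_c$, then $\iota(c\pm)=\iota(c)+m_\pm$.
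\end{enumerate}
If $A$ is split, then $Q$ is non-degenerate on every $\ker L_c$, and (I3) gives the formula in \eqref{split}. In that formula $\iota(c+)>\iota(c)$ at the multiples of $2\pi/\mu_j$ with $\mu_j>0$, and $\iota(c-)>\iota(c)$ at those with $\mu_j<0$. Between a point of the first kind and a later point of the second kind there is a peak.

For $\eps\ge0$ put $L^\eps_\eta=L_\eta+\eps$ and $K_\eps=\eta H-\frac\eps2|x|^2$. The corresponding functional is
\[
\cA_\eps(v,\eta)=\tfrac12\jap{L^\eps_\eta v,v}+\eta .
\]
Let $\iota_\eps$ be the index function of $L_\eta^\eps$.

\subsection{Sublevel sets}

\begin{prop}\label{prop:comp}
For every $\eps\ge0$ and every open interval $I$, naturally in the window,
\[
RH_d^{[a,b)}(K_\eps;I)\cong\bigoplus_PH_c^{\,\iota_\eps(P)+1-d}\big(P\cap I\cap[a,b)\big),
\]
where $P$ runs over the steps of $\iota_\eps$.
\end{prop}

\begin{proof}
Assume first that $I$ is bounded, and write $V=V_N$. Here $w=0$, so $F=q_\eta(u)+\eta$ with $q_\eta(u)=\frac12\jap{L^\eps_\eta u,u}$. Let $j(\eta)$ be the index of $q_\eta$. For an open set $O\subset I$ put
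\[
Y=\{(u,\eta)\in V\times I: q_\eta(u)<0\},\qquad Y(O)=Y\cup(V\times O),\qquad Y_c=Y(I\cap(-\infty,c)).
\]
The set $\{r>0:r^2q_\eta(u)<c-\eta\}$ is an interval, which is non-empty exactly when $(u,\eta)\in Y_c$. Hence $\{(u,\eta,r):F(ru,\eta)<c\}\cong F^{<c}\times(0,\infty)$ projects onto $Y_c$ with convex fibres. It follows that the inclusion $F^{<c}\subset Y_c$ is a weak equivalence. So we must compute $H_*(Y_b,Y_a)$. By excision this group does not change when $I$ is enlarged beyond $[a,b]$, which reduces the general case to bounded $I$.

Cut $I$ at a finite set which contains the points where $q_\eta$ drops rank and the endpoints in $I$ of the windows under consideration. This gives points and open intervals, which we call cells. Order them from left to right, except that each interval $(c,c')$ comes just before the point $c$. The union $O$ of any initial segment is open. Adding one cell to $O$ has the following effect.
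\begin{itemize}
\item For an interval $\sigma$ the relative homology is $H_*(V\times\sigma,Y|_\sigma)$. The negative eigenspaces form a vector bundle over $\sigma$, so this group is $\Z_2$ in degree $j(\sigma)$. Let $D_\sigma$ be a generating cycle.
\item For a point $c$ the relative homology is that of $(V,\{q_c<0\})\times(\R,\R\setminus\{c\})$. This is $\Z_2$ in degree $j(c)+1$. It is generated by $D_c\times[c-r,c+r]$, where $D_c$ is the unit disc in the negative eigenspace of $q_c$ and $r$ is small.
\end{itemize}
Modulo $Y$, the boundary of the last chain consists of the two discs $D_c\times\{c\pm r\}$. Over an adjacent interval $\sigma$, such a disc is homologous to $D_\sigma$ if $j(\sigma)=j(c)$. Otherwise it is null-homologous for degree reasons.

Let $C$ be the complex generated by the cells, with the above degrees, with $\partial\sigma=0$, and with $\partial c$ the sum of the adjacent intervals $\sigma$ such that $j(\sigma)=j(c)$. Add to $D_c\times[c-r,c+r]$ chains over the adjacent intervals which realise the homologies just described. This defines a filtered chain map $C\to C_*(V\times I,Y)$, and it is a quasi-isomorphism on each graded piece. Hence $H_*(Y_b,Y_a)$ is computed by the cells in $[a,b)$.

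The complex $C$ is a direct sum over the steps $P$. The summand of $P$ in this window is the compactly supported cellular cochain complex of $P\cap I\cap[a,b)$, with a cell of dimension $l$ placed in degree $j(P)+1-l$. This proves the formula, naturally for any finite collection of windows. All the groups are finite, so by compactness the isomorphisms can be chosen naturally for all windows at once.
\end{proof}

\subsection{Morse--Bott property}

Let $\gamma_\eps(\eta)$ be the distance from $0$ to the spectrum of $L^\eps_\eta$, and let $\cC_\eps=\{\gamma_\eps=0\}$.

\begin{definition}
A number $\eps\ge0$ is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item $Q$ is non-degenerate on $\ker L^\eps_\eta$ for every $\eta$;
\item the integral of $\sqrt{|\eta|\gamma_\eps(\eta)}$ diverges at both $+\infty$ and $-\infty$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:good}
Almost every $\eps\in(0,1)$ is good. If $A$ is split, then $0$ is good.
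\end{lem}

\begin{proof}
By \eqref{cross}, (G1) holds whenever $-\eps$ is a regular value of every $\nu_j$. This excludes countably many $\eps$.

For $|\eta|\ge1$ the operator $L_\eta$ has at most $C|\eta|$ eigenvalues in $[-2,2]$. So the set of $\eps\in(0,1)$ with $\gamma_\eps(\eta)<\eta^{-2}$ has measure at most $2C/|\eta|$. By Fubini's theorem, for almost every $\eps$ the set of such $\eta$ has finite measure with respect to $d\eta/|\eta|$. Off this set the integrand in (G2) is at least $1/|\eta|$, which proves (G2).

Now let $A$ be split. We have already noted (G1). On the $k$-th complex Fourier mode, $L_\eta=-\J(2\pi ik-\eta\J A)$. The elliptic part of $\J A$ is diagonalisable, and the hyperbolic part has bounded resolvent on $i\R$. Hence $\gamma_0(\eta)\ge\kappa\min(1,\dist(\eta,\cC))$ for some $\kappa>0$, which gives (G2).
\end{proof}

Let $\eps$ be good. Then $\cC_\eps$ is discrete by \eqref{cross}. The critical set of $\cA_\eps$ is the union of the quadrics
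\[
\Lambda_c=\{v\in\ker L^\eps_c:Q(v)=1\}\times\{c\},\qquad c\in\cC_\eps ,
\]
which may be empty or non-compact. On $\Lambda_c$ the action equals $c$. By (G1) every loop splits uniquely as $v=v_0+v_1$, with $v_0\in\ker L_c^\eps$ and $Av_1\perp\ker L^\eps_c$. In these coordinates
\begin{equation}\label{normal}
\cA_\eps=c+\tfrac12\jap{L^\eps_\eta v_1,v_1}+(\eta-c)(1-Q(v_0)).
\end{equation}
Thus $\cA_\eps$ is Morse--Bott. On $V_N\times\R$ the index of $\Lambda_c$ is $\iota_\eps(c)+1+\frac12\dim V_N$.

\begin{lem}\label{lem:loj}
Let $\eps$ be good. For every $T$ there is $\kappa>0$ such that, for $|\eta|\le T$,
\[
\|\nabla\cA_\eps\|\ge\kappa\min\big(1,\dist(\cA_\eps,\cC_\eps)^{1/2}\big).
\]
\end{lem}

\begin{proof}
Put $r=\|\nabla\cA_\eps\|$, so that $\|L^\eps_\eta v\|\le r$ and $|1-Q(v)|\le r$. We may assume that $r$ is small. If $\eta$ stays away from $\cC_\eps$, then $\|v\|\le Cr$, which contradicts the second inequality. So $\eta$ is close to some $c\in\cC_\eps$.

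We have $L^\eps_\eta v=L^\eps_\eta v_1-(\eta-c)Av_0$, and the first term is orthogonal to $\ker L_c^\eps$. By (G1), $|\eta-c|\,\|v_0\|\le Cr$. It follows that $\|L^\eps_\eta v_1\|\le Cr$, and hence $\|v_1\|\le Cr$. Since $Q(v)=Q(v_0)+Q(v_1)$, we get $|1-Q(v_0)|\le Cr$. Thus $\|v_0\|$ is bounded below, and so $|\eta-c|\le Cr$. Now \eqref{normal} gives $|\cA_\eps-c|\le Cr^2$.
\end{proof}

\section{The Floer problem}\label{sec:floer}

Fix a good $\eps$, write $\cA=\cA_\eps$, and fix $a<b$ outside $\cC_\eps$. On each $\Lambda_c$ choose a coercive Morse function $f$ with finitely many critical points. A critical point $x\in\Lambda_c$ of $f$ receives the degree $\iota_\eps(c)+1+\ind_f(x)$. For $\eps=0$ this is the grading of \cite{FMW}, because the transverse Conley--Zehnder index is $\iota(c)+\frac12\dim\ker L_c$ and $\dim\Lambda_c=\dim\ker L_c-1$.

Let $J(t,x,\eta)$ be a compatible almost complex structure with bounded derivatives, equal to $\J$ for $|x|\ge R$. The Floer complex in the window $[a,b)$ is generated by the critical points of $f$ with action in that window. Its differential counts flow lines with cascades, as in \cite[\S2]{FMW}. We take from the literature those parts of the construction which only involve uniformly bounded trajectories: Fredholm theory, generic transversality, breaking, gluing and continuation maps. See \cite{CF}, \cite[App.~A]{Fr} and \cite[\S4]{AM}. What must be proved here is the a priori bound.

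We allow a slightly more general equation for $y=(v,\eta)$:
\begin{equation}\label{floer}
\partial_sy=\nabla_J\cA(y)+B(\pi y)\,\pi\nabla\cA(y).
\end{equation}
Here $\pi$ is the orthogonal projection onto $V_N\times\R$, and $B$ is a compactly supported field of symmetric endomorphisms of that space with $0\le B\le1$. Both $J$ and $B$ may depend on $s$ in a compact interval. We require that on every $s$-interval of length $2$, either $B=0$ or $J=\J$. Solutions satisfy
\begin{equation}\label{energy}
\tfrac d{ds}\cA(y)\ge C_0^{-1}\|\nabla\cA\|^2,\qquad\|\partial_sy\|\le C_0\|\nabla\cA\|,
\end{equation}
where $C_0$ depends only on $\sup\|J\|$.

\subsection{Bounds}

For tentacular Hamiltonians, bounds of the following kind were obtained in \cite{PW}.

\begin{prop}\label{prop:bounds}
There is $T_1$, depending only on $A,\eps,a,b,C_0$, with the following property. If a solution of \eqref{floer} on $\R$ or on a half-line has action in $[a-1,b]$ and converges to a critical point as $s\to+\infty$, then $|\eta|<T_1$ and its length in $L^2\times\R$ is less than $T_1$. Such solutions on $\R$ are uniformly bounded in $L^\infty$ if their limits at $+\infty$ lie in a bounded set.
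\end{prop}

\begin{proof}
If $|\eta|\ge2(|a|+|b|+1)$, then $|\jap{L^\eps_\eta v,v}|=2|\cA-\eta|\ge|\eta|$. The spectral theorem gives
\[
\|\nabla\cA\|^2\ge\|L^\eps_\eta v\|^2\ge\gamma_\eps(\eta)\,|\jap{L^\eps_\eta v,v}|\ge|\eta|\gamma_\eps(\eta).
\]
By \eqref{energy}, the integral of $\sqrt{|\eta|\gamma_\eps(\eta)}\,|\partial_s\eta|$ over the corresponding $s$ is at most $C_0^2(b-a+1)$. The limit at $+\infty$ has $\eta\in[a-1,b]$, so (G2) bounds $\eta$. By Lemma \ref{lem:loj} and \eqref{energy}, the length is then at most
\[
\frac{C_0^2}{\kappa}\int_{a-1}^b\frac{dc}{\min(1,\dist(c,\cC_\eps)^{1/2})}<\infty .
\]

If the limits are bounded, it follows that $\sup_s\|v(s)\|$ is bounded. Put $S=\eta A-\eps$. On an $s$-interval where $J=\J$, the function $\partial_sv+\J\partial_tv+Sv$ is bounded. Interior elliptic estimates bound $v$ in $W^{1,2}$, then in $W^{1,4}$, and hence in $L^\infty$.

On an $s$-interval where $B=0$, the derivative $\partial_s\eta=1-Q(v)$ is bounded. At points with $|v|>R$ we have $\partial_sv+\J\partial_tv=-Sv$. Applying $\partial_s-\J\partial_t$ gives $|\Delta v|\le C(|v|+|\nabla v|)$, and so $\Delta|v|^2\ge-C'|v|^2$. Let $\psi$ be smooth and convex, constant on $[0,R^2+1]$, with $\psi(r)=r$ for large $r$. Then $\varrho=\psi(|v|^2)$ satisfies $\Delta\varrho\ge-C'\varrho$ everywhere, and it is bounded in $L^1$ on cylinders of length $2$. The local maximum principle \cite[Thm.~9.20]{GT} bounds $\varrho$.
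\end{proof}

Now follow a flow line with cascades downwards from a generator. Each Morse segment stays in a sublevel set of the coercive function $f$. Each cylinder has length less than $T_1$, and the window contains finitely many critical levels. By induction, all cylinders that occur are uniformly bounded in $L^\infty$. Exactness excludes bubbling, so the moduli spaces are compact up to breaking.

The bound on the asymptotic orbits does not depend on $R$. For large $R$, every relevant cylinder therefore meets the region in which $J$ may be perturbed, and a generic $J$ is regular for the window. Hence the Floer homology $RFH^{[a,b)}(\cA)$ is defined.

The same bounds hold for $s$-dependent data. Since $\cA$ is fixed, a continuation map respects the action filtration. It is the identity on each critical level, where only stationary solutions occur. So it is an isomorphism in the given window and in all smaller ones.

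\subsection{Trajectories for the standard complex structure}

\begin{lem}\label{lem:modes}
Let $J=\J$, let $B$ be independent of $s$, and suppose that $2\pi(N+1)>T_1\|A\|+\eps$. Then the Floer trajectories in the window are the gradient flow lines of $F=\cA|_{V_N\times\R}$ for the metric $(1+B)^{-1}$. A trajectory is regular for \eqref{floer} if it is regular as a flow line of $F$.
\end{lem}

\begin{proof}
The component $v^\perp=v^++v^-\in V^+\oplus V^-$ solves the linear equation $\partial_sv^\perp=L^\eps_{\eta(s)}v^\perp$. Hence
\[
\tfrac12\tfrac d{ds}\big(\|v^+\|^2-\|v^-\|^2\big)\ge\big(2\pi(N+1)-T_1\|A\|-\eps\big)\|v^\perp\|^2 .
\]
The asymptotic orbits lie in $V_N$, so $v^\perp=0$. The linearised operator is the direct sum of the finite-dimensional linearisation and of $\partial_s-L^\eps_{\eta(s)}$ on $V_N^\perp$. The same inequality, applied also to the adjoint, shows that the second summand is invertible.
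\end{proof}

\section{Computation and closed characteristics}

\subsection{The Floer homology of a quadric}

\begin{prop}\label{prop:iso}
If $\eps$ is good and $a,b\notin\cC_\eps$, then $RFH^{[a,b)}_*(\cA_\eps)\cong RH_*^{[a,b)}(K_\eps)$, compatibly with passing to smaller windows.
\end{prop}

\begin{proof}
Take $N$ as in Lemma \ref{lem:modes}. Choose a generic $B$, positive definite on a large ball, so that the cascade spaces of $F$ are regular. A continuation from $(J,0)$ through $(\J,0)$ to $(\J,B)$ identifies the Floer homology with the cascade homology of $F$ on $V_N\times(-T_1,T_1)$, up to the degree shift $\frac12\dim V_N$.

We compare the latter with singular homology as on a closed manifold. By Proposition \ref{prop:bounds}, the broken descending cascade lines which start at a given generator and end at a free point of $\{F\ge a-1\}$ form a compact space. Evaluation at the free end defines a filtered chain map to $C_*(F^{<b},F^{<a})$.

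On the graded piece of a level $c$, this map is a composition of two maps. The first is the isomorphism from the Morse homology of the coercive function $f$ to $H_*(\Lambda_c)$. The second sends a cycle in $\Lambda_c$ to its negative normal disc bundle. By \eqref{normal} the second map is also an isomorphism. Indeed, the term in $v_1$ is a non-degenerate quadratic form. For the term $(\eta-c)(1-Q(v_0))$, the sublevel set at a small positive level is contractible, and the one at a small negative level is homotopy equivalent to $\Lambda_c\sqcup\{\mathrm{pt}\}$. The five lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula in (i) is Proposition \ref{prop:comp} with $\eps=0$. The compactly supported cohomology of an interval is $\Z_2$ in degree $1$ if the interval is open, $\Z_2$ in degree $0$ if it is compact, and zero if it is half-open. Letting $a\to-\infty$ and then $b\to\infty$ leaves exactly the peaks and valleys.

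Part (ii) follows from Lemma \ref{lem:good} and Proposition \ref{prop:iso}. The window complexes are finite-dimensional, so the limits commute with homology. Thus, whenever one $J$ is regular for all windows, our total homology is that of the Novikov complex used in \cite{FMW}.

For (iii) it remains to compare $\iota_\eps$ with $\iota$ on $[a,b]$ for small $\eps>0$. The two functions agree outside small neighbourhoods of the points $c\in\cC$. Each analytic branch $\nu_j$ is monotone on either side of $c$. So near $c$ the function $\iota_\eps$ decreases from $\iota(c-)$ to $\iota(c)$ and then increases to $\iota(c+)$. Its steps in $[a,b)$ therefore have the same values and types as those of $\iota$, apart from additional half-open steps. These contribute nothing to Proposition \ref{prop:comp}. Now apply Lemma \ref{lem:good} and Proposition \ref{prop:iso}.
\end{proof}

\subsection{Closed characteristics}

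\begin{proof}[Proof of Theorem \ref{thm:WC}]
Suppose that $\Sigma'$ has no closed characteristic. By Lemma \ref{lem:tame}, $H'$ is tame, and this is the only way in which we use the contact condition. We work over $I=(0,\infty)$, and we write $F$ and $F'$ for the reductions of $\cA^H$ and $\cA^{H'}$. The argument has six steps.

\medskip
\textbf{1.} Decompose a closed characteristic of $\Sigma$ into its Fourier modes. Each mode is an orbit of $X_Q$, and $Q$ is positive on at least one of them, of frequency $\mu>0$ say. This orbit spans an elliptic plane, so Proposition \ref{prop:inter} applies.

Let $\cN$ be the set of $c>0$ for which $Q$ vanishes on a non-zero element of $\ker L_c$. For $c\in\cN$ we have $Q\le0$ on $\ker L_c$. Otherwise $\{Q=1\}\cap\ker L_c$ would be unbounded, and its large elements would be closed characteristics of $\Sigma$ which avoid $\supp h$.

Let $\cG$ be the set of $c>0$ for which $\ker L_c\ne0$ and $Q$ is positive definite on $\ker L_c$. By the last paragraph, $\cG$ contains all positive multiples of $2\pi/\mu$. Since $\ker A\subset\ker L_c$, the matrix $A$ is non-degenerate, and so $\cN\cup\cG\subset\cC$.

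\medskip
\textbf{2.} Let $I'\subset I$ be an open interval. Suppose that no limit of $H'$ with $c\in[a,b]$ has $\eta\in\partial I'$, and that none has $\eta\in I'$ and $\theta=0$. We claim that $RH^{[a,b)}(H';I')=0$.

There is $\delta>0$ such that all limits over $\overline{I'}\times[a,b]$ have $|\theta|>\delta$. For large $\eta$ this follows from tameness and Lemma \ref{lem:seq}. For bounded $\eta$ it holds because the set of limits is closed. Choose $\beta$ to vanish near $\partial I'$ and to equal $1$ outside a slightly larger neighbourhood. Given a class represented over $\eta<T$, apply Lemma \ref{lem:zeta} with $T+(b-a)/\delta+1$ in place of $T$. In time $b-a$ the flow of $\zeta$ pushes the class into $F'^{<a}$ without leaving this range. This proves the claim.

By Lemma \ref{lem:seq}, limits with $\eta=0$ have $c=0$, and limits with $\eta>0$ and $\theta=0$ have $c=\eta\in\cN$. So $RH^{[a,b)}(H';I)=0$ whenever $[a,b]$ avoids $\{0\}\cup\cN$. For small $\tau>0$ and any $a<0$, put
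\[
\Loc'_c=RH^{[c-\tau,c+\tau)}(H';I),\qquad M'^{\,b}=RH^{[a,b)}(H';I).
\]
These groups do not depend on $\tau$ or $a$, and $\Loc'_c=0$ for $c\notin\{0\}\cup\cN$. Define $\Loc_c$ and $M^b$ in the same way for $H$. They are given by Proposition \ref{prop:comp}.

\medskip
\textbf{3.} We show that $\Loc'_0\cong H_{*+n}(W',\Sigma')$. For small $\eta_0$ we may take $N=0$ over $[0,2\eta_0]$, and then $F'(x,\eta)=-\eta H'(x)$. Since $0$ is a regular value of $H'$, no limit has $c=0$ and $0<\eta\le2\eta_0$. By Step 2 the groups over $(\eta_0/2,\infty)$ and $(\eta_0/2,\eta_0)$ vanish for small $\tau$. By Mayer--Vietoris we may compute $\Loc'_0$ over $(0,\eta_0)$.

There the projection to $\R^{2n}$ has convex fibres, and it identifies $(F'^{<\tau},F'^{<-\tau})$ with $(\R^{2n},\{H'>\tau/\eta_0\})$. For small $\tau$ this pair has the homology of $(W',\Sigma')$. That homology has finite rank, because $W'$ agrees with $W$ outside a compact set. In the same way $\Loc_0\cong H_{*+n}(W,\Sigma)$.

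\medskip
\textbf{4.} We show that $\Loc'_c\cong\Loc_c$ for $c\in\cN$. The level $\{F'=c\}$ is regular. Apply Sard's theorem to the function $\eta$ on this level. We find $0<\eta_-<c<\eta_+$ such that $c$ is a regular value of $F'(\cdot,\eta_\pm)$. By Lemma \ref{lem:seq}, neither $H$ nor $H'$ has a limit over $(\eta_\pm,c)$. Step 2 and Mayer--Vietoris show that $\Loc'_c$ may be computed on $X=V_N\times(\eta_-,\eta_+)$ for one fixed $N$. The same holds for $\Loc_c$ by Proposition \ref{prop:comp}.

Choose $\kappa>0$ with $\min_t|v(t)|\ge2\kappa\|v\|$ on $\ker L_c$, and put
\[
U=\{(u,\eta)\in X:\|u\|\ge R,\ \min_t|u(t)|\ge\kappa\|u\|\}.
\]
Let $U_r$ be the open $r$-neighbourhood of $U$ for the metric $\jap u^{-2}du^2+d\eta^2$. For small $r$ and large $R$, the loops in $U_{2r}$ avoid $\supp h$. Hence $F=F'$ on $U_{2r}$.

Neither $F$ nor $F'$ has a critical point at level $c$; for $F$ this holds because $Q\le0$ on $\ker L_c$. So for either function, every fibrewise Cerami sequence with limit $(\eta,c,0)$ is of type (b) and eventually lies in $U$. Choose $\beta$ to vanish near $\eta_\pm$ as in Step 2. It follows that for small $\sigma=\delta$ the field \eqref{zeta} satisfies $\zeta F\le-1$ at all points outside $U$ where $F$ is close to $c$. The same is true for $F'$.

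The speed of $\zeta$ is at most $2/\sigma$. Take $\tau<\sigma r/4$ small. The time-$2\tau$ flow moves points by less than $r$, and it maps $F^{<c+\tau}$ into $F^{<c-\tau}\cup U_r$. For an open set $O\subset X$ write
\[
\mathcal H(O)=H_*(O\cap F^{<c+\tau},\,O\cap F^{<c-\tau}).
\]
Applying the flow to cycles and using excision, we see that $\mathcal H(U_r)\to\mathcal H(X)$ is onto. Applying it to bounding chains, we see that the kernel of this map equals the kernel of $\mathcal H(U_r)\to\mathcal H(U_{2r})$. Hence $\mathcal H(X)$ is isomorphic to the image of the latter map. The same description holds for $F'$, and it only involves $U_{2r}$, where $F=F'$.

\medskip
\textbf{5.} Suppose that $A$ is split. Then $Q$ is non-degenerate on each $\ker L_c$, so $\cN=\emptyset$ by Step 1. Therefore $M'^{\,b}\cong H_{*+n}(W',\Sigma')$ for all $b>0$. By Proposition \ref{prop:inter} this group is isomorphic to $\varinjlim_bM^b$.

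If the $\mu_j$ take both signs, this limit has infinite rank, which is impossible. Otherwise all $\mu_j$ are positive, since $\cG\neq\emptyset$. Then all steps in $I$ are half-open, so the limit vanishes and $H_*(W',\Sigma')=0$. This proves (ii) and (iii).

\medskip
\textbf{6.} We turn to (i). By (I2), $\iota$ has a constant parity on $I$. We call degrees of that parity \emph{even} and the others \emph{odd}. For a Laurent polynomial $\mathsf f$ divisible by $1+t$, let $\ell(\mathsf f)$ be the sum of the coefficients of $\mathsf f/(1+t)$ in odd degrees. We denote graded groups and their Poincar\'e polynomials by the same symbols.

For $b>e$ outside $\cC$, the exact sequences of triples give
\begin{equation}\label{morse}
\sum_{0\le c<b}\Loc_c=M^b+(1+t)\mathsf r_b,\qquad
\sum_{0\le c<b}\Loc'_c=M'^{\,b}+(1+t)\mathsf r'_b .
\end{equation}
The polynomials $\mathsf r_b$ and $\mathsf r'_b$ count the classes which die before level $b$, so their coefficients are non-negative. In Proposition \ref{prop:comp} only classes in $H^1_c$ can die as $b$ increases. Hence $\mathsf r_b$ is concentrated in even degrees.

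For $c>0$, the same proposition gives $\Loc_c=0$ if $\iota(c+)=\iota(c)$, and $\Loc_c=t^{\iota(c)+1}+t^{\iota(c+)}$ otherwise. For $c\in\cG$, (I2) and (I3) show that $\iota(c+)-\iota(c)$ is a positive even number, so $\ell(\Loc_c)\ge1$. For $c>0$ outside $\cG$ we have $\Loc'_c=\Loc_c$: for $c\in\cN$ this is Step 4, and otherwise both groups vanish by (I3) and Step 2. By Step 3 and hypothesis (i), $\Loc_0-\Loc'_0$ is divisible by $1+t$. Subtract the two equations \eqref{morse} and apply $\ell$. This gives
\begin{equation}\label{count}
\ell(\Loc_0-\Loc'_0)+\#\big(\cG\cap(0,b)\big)\le\ell\big(M^b-M'^{\,b}\big).
\end{equation}

We claim that the right-hand side is bounded in $b$. By Proposition \ref{prop:inter}, the map $M^{b-e}\to M^{b+e}$ factors through $M'^{\,b}$, and the same holds with the roles reversed. So in each degree $d$,
\[
\big|\dim M^b_d-\dim M'^{\,b}_d\big|\le\sum_{|c-b|\le e}\big(\dim(\Loc_c)_d+\dim(\Loc_c)_{d+1}\big).
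\]
By (I1), the number of levels $c$ in this sum is bounded, and their generators have degrees within a bounded distance of $\iota(b)$. Thus $M^b-M'^{\,b}$ has bounded coefficients, supported in an interval of bounded length. The claim follows. Since $\cG$ is infinite, \eqref{count} fails for large $b$. This contradiction proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WC}]
For $H'=H\circ\varphi^{-1}$ the pair $(W',\Sigma')$ is diffeomorphic to $(W,\Sigma)$, so Theorem \ref{thm:WC}(i) gives the first statement. For the second, suppose that no level of $Q\circ\varphi^{-1}$ near some $r>0$ carries a closed characteristic. Then $r^{-1}Q\circ\varphi^{-1}-1$ is a compact perturbation of $r^{-1}Q-1$, and it is tame because it has no periodic orbits near its zero level. The proof of Theorem \ref{thm:WC}(i) gives a contradiction.
\end{proof}

\end{document}
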